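\documentclass[11pt,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\begin{document}

\title{A Short Proof of the Thermal Theorem\\ and of Other Bounds for Evolution in Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The Thermal Theorem of Mertzios and Spirakis states that, in the generalized
Moran process on a connected undirected graph, a mutant of fitness $r>1$ placed
at a vertex $v$ takes over with probability at least
$(r-1)/(r+\frac{\deg v}{\deg_{\min}})$. We prove it in a few lines, with the
denominator decreased by one. The proof uses a product over the mutant vertices,
whose drift along an edge factors so that its sign can be read off. We also give
short proofs of the accompanying results on amplifiers and suppressors.\newline

\noindent\textbf{Keywords:} Evolutionary dynamics, Moran process, fixation
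probability, Thermal Theorem, supermartingale.
\end{abstract}

\section{Introduction}

The Moran process~\cite{Moran} describes how a mutation spreads in a finite
population. In its generalization by Lieberman, Hauert, and Nowak~\cite{LHN},
each vertex of a graph holds either a \emph{mutant} of fitness $r$ or a
non-mutant of fitness $1$. In one step, a vertex is selected with probability
proportional to its fitness, and its type is copied to a uniformly random
neighbor. On a connected undirected graph the mutants eventually occupy all
vertices (\emph{fixation}) or none (\emph{extinction}). We write $f_r(S)$ for the
probability of fixation when the mutants initially occupy the set $S$, we write
$f_r(v)$ when $S=\{v\}$, and we denote by $f_r(G)$ the average of $f_r(v)$ over
the vertices of the graph $G$.

On a regular graph with $n$ vertices, the \emph{Isothermal Theorem}~\cite{LHN}
gives $f_r(v)=(1-r^{-1})/(1-r^{-n})$. Mertzios and
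Spirakis~\cite[Theorem~4]{MS} found a counterpart for arbitrary degrees, the
\emph{Thermal Theorem}: for every connected undirected graph, every vertex $v$,
and every $r>1$,
\begin{equation}
f_r(v)\geq\frac{r-1}{r+\rho},\qquad\text{where }\rho=\frac{\deg v}{\deg_{\min}}
\label{thermal-eq}
\end{equation}
and $\deg_{\min}$ is the minimum degree. Their proof passes to an auxiliary
Markov chain, inserts exponentially many dummy states, and then rewires the
chain once for each vertex, with a domination argument at every stage.

The closest later work is due to Giakkoupis~\cite[Lemma~6]{Gia}. Let
$\psi(S)=\sum_{u\in S}\frac{1}{\deg u}$ be the potential of D\'{\i}az et
al.~\cite{DGMRSS}. Giakkoupis showed that
\begin{equation}
f_r(S)\geq\frac{1-r^{-\psi(S)\deg_{\min}}}{1-r^{-\psi(V)\deg_{\min}}}.
\label{Gia-eq}
\end{equation}
Goldberg, Lapinskas, and Richerby~\cite{GLR} simplified his proof. They check,
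edge by edge, that $r^{-\psi(S)\deg_{\min}}$ is a supermartingale. This reduces
to an exponential inequality in two variables, which they prove by a convexity
argument and a study of stationary points. The bound~(\ref{Gia-eq}) does not
imply~(\ref{thermal-eq}). For a single mutant it tends to $1-r^{-1/\rho}$ as
$\psi(V)$ grows; for $r=9$ and $\rho=2$ this is $\frac{2}{3}$,
whereas~(\ref{thermal-eq}) gives $\frac{8}{11}$.

\vspace{0.2cm}

\noindent\textbf{Our contribution.} Our main result is a short proof of the
Thermal Theorem (Theorem~\ref{thermal-thm}), in the stronger form
\begin{equation*}
f_r(v)\geq\frac{r-1}{r-1+\rho}.
\end{equation*}
This bound exceeds~(\ref{thermal-eq}) and is asymptotically exact on regular
graphs. It is also at least $1-r^{-1/\rho}$, since
$r^{1/\rho}\leq 1+\frac{r-1}{\rho}$.

We then treat the other three results of~\cite{MS}. First, we construct
selective suppressors with the parameters stated there, using slightly different
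graphs. Second, we prove that the urchin graphs are strong selective amplifiers
for all $r>2$, whereas~\cite{MS} requires $r>5$. Third, we prove that
$1-f_r(G)>1/(3r^{4/3}n^{1/3})$ for every graph with $n$ vertices. Mertzios and
Spirakis obtained such a bound with exponent $\frac34$ in place of $\frac13$.
The optimal exponent $\frac13$ is due to Goldberg et al.~\cite{GLLMPP}, whose
constant is $42$ instead of $3$, and, up to a polylogarithmic factor, to
Giakkoupis~\cite{Gia}.

The use of martingales in this setting is not new. Verifying a supermartingale
edge by edge is the method of~\cite{GLR}, and Monk, Green, and
Paulin~\cite{MGP} used product martingales to solve stars and complete bipartite
graphs. What we add is the choice of the potential
$\prod_{u\in S}(1+\lambda/\deg u)^{-1}$. With it, the two transitions along an
edge $xy$ have the common factor $\lambda/(\deg x\deg y)$, and the only
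inequality left to check is $\deg y\geq\deg_{\min}$. Thus we need no auxiliary
chain, no monotonicity property of the process, and no calculus. None of our
proofs relies on a cited result.

Section~\ref{prelim-sec} fixes the notation. Section~\ref{suppressors-sec}
contains the Thermal Theorem and the suppressors, and
Section~\ref{amplifiers-sec} contains the two results on amplifiers.

\section{Preliminaries}\label{prelim-sec}

All graphs $G=(V,E)$ are finite, simple, undirected, and connected, with at
least two vertices, and always $r>1$. The neighborhood of $v$ is $N(v)$. We
abbreviate $S\cup\{y\}$ to $S+y$ and $S\setminus\{x\}$ to $S-x$. The state of the
process is the set $S$ of vertices that hold a mutant, which we call
\emph{infected}. The states $\emptyset$ and $V$ are absorbing. One of them is
reached almost surely, since the chain is finite and $V$ is reachable from every
nonempty state.

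Let $\partial S$ be the set of pairs $(x,y)$ with $xy\in E$, $x\in S$, and
$y\notin S$. Each such pair gives a transition to $S+y$ of \emph{weight}
$\frac{r}{\deg x}$ and a transition to $S-x$ of weight $\frac{1}{\deg y}$. The
probability of a transition is its weight divided by the total fitness
$W(S)=|V|+(r-1)|S|$; with the remaining probability the state does not change.
Hence the expected change of a function $F:2^V\to\mathbb{R}$ in one step from $S$
is $DF(S)/W(S)$, where the \emph{drift} $DF$ is
\begin{equation}
DF(S)=\sum_{(x,y)\in\partial S}\left(\frac{r}{\deg x}\bigl(F(S+y)-F(S)\bigr)
+\frac{1}{\deg y}\bigl(F(S-x)-F(S)\bigr)\right).
\label{drift-eq}
\end{equation}
The next lemma is the standard supermartingale bound.

\begin{lemma}\label{drift-lem}
If $DF(S)\leq 0$ for every $S\notin\{\emptyset,V\}$, then for every
$S\subseteq V$,
\begin{equation*}
(1-f_r(S))\,F(\emptyset)+f_r(S)\,F(V)\leq F(S).
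\end{equation*}
\end{lemma}

\begin{proof}
Start the process at $S$. The expected value of $F$ after $t$ steps equals
$F(S)$ for $t=0$, does not increase with $t$, and tends to the left-hand side as
$t\to\infty$.\qed
\end{proof}

The following notions from~\cite{MS} are not needed for the Thermal Theorem.

\begin{definition}\label{classes-def}
Consider an infinite class of graphs, and let $n$ denote the number of vertices
of a member $G$. It is a class of
\begin{itemize}
\item \emph{$g(n)$-universal amplifiers} if $f_r(G)\geq 1-\frac{c(r)}{g(n)}$,
\item \emph{$(h(n),g(n))$-selective amplifiers} if
$f_r(v)\geq 1-\frac{c(r)}{g(n)}$ for at least $h(n)$ vertices $v$,
\item \emph{$(h(n),g(n))$-selective suppressors} if
$f_r(v)\leq\frac{c(r)}{g(n)}$ for at least $h(n)$ vertices $v$,
\end{itemize}
for some function $c(r)$. For amplifiers the condition must hold whenever
$r>r_0$ and $n\geq n_0$, for some constants $r_0\geq 1$ and $n_0$. For
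suppressors it must hold whenever $r>1$ and $n\geq n_0(r)$. The $n$-universal
and the $(\Theta(n),n)$-selective amplifiers are called \emph{strong}.
\end{definition}

\section{Suppressor bounds}\label{suppressors-sec}

We first bound how small the fixation probability of a vertex can be
(Section~\ref{thermal-subsec}). We then exhibit graphs in which it is small for
many vertices (Section~\ref{selective-suppressors-subsec}).

\subsection{The Thermal Theorem}\label{thermal-subsec}

\begin{theorem}[Thermal Theorem, sharpened]\label{thermal-thm}
For every connected undirected graph, every vertex $v$, and every $r>1$,
\begin{equation*}
f_r(v)\geq\frac{r-1}{r-1+\frac{\deg v}{\deg_{\min}}}.
\end{equation*}
\end{theorem}

\begin{proof}
For $\lambda>0$ define
\begin{equation}
\Phi(S)=\prod_{u\in S}\Bigl(1+\frac{\lambda}{\deg u}\Bigr)^{-1}.
\label{Phi-eq}
\end{equation}
If $x\in S$ and $y\notin S$, then
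\begin{equation*}
\Phi(S-x)-\Phi(S)=\frac{\lambda}{\deg x}\,\Phi(S)
\qquad\text{and}\qquad
\Phi(S)-\Phi(S+y)=\frac{\lambda}{\deg y}\,\Phi(S+y).
\end{equation*}
Substituting into~(\ref{drift-eq}) gives
\begin{equation}
D\Phi(S)=\sum_{(x,y)\in\partial S}\frac{\lambda}{\deg x\,\deg y}
\bigl(\Phi(S)-r\,\Phi(S+y)\bigr).
\label{Phi-drift-eq}
\end{equation}
Now let $\lambda=(r-1)\deg_{\min}$. Then
$\Phi(S)/\Phi(S+y)=1+\frac{\lambda}{\deg y}\leq r$, so no term
of~(\ref{Phi-drift-eq}) is positive. Since $\Phi(\emptyset)=1$ and $\Phi(V)>0$,
Lemma~\ref{drift-lem} yields
\begin{equation*}
f_r(v)\geq 1-\Phi(\{v\})=\frac{\lambda}{\lambda+\deg v},
\end{equation*}
which is the stated bound.\qed
\end{proof}

If we keep the term $\Phi(V)$, the same proof gives
$f_r(S)\geq(1-\Phi(S))/(1-\Phi(V))$ for every set $S$. On a regular graph we have
$\Phi(S)=r^{-|S|}$ and $D\Phi=0$, so Lemma~\ref{drift-lem} applies to $-\Phi$ as
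well and equality holds. This recovers the Isothermal Theorem for regular
graphs. It also shows that the term $r-1$ in the denominator of
Theorem~\ref{thermal-thm} cannot be replaced by a smaller function of $r$.

\subsection{Selective suppressors}\label{selective-suppressors-subsec}

Let $H_{m,k}$ be the graph obtained from a clique $K$ with $m$ vertices by
attaching $k$ leaves to each vertex of $K$. It has $n=m(k+1)$ vertices.

\begin{theorem}\label{suppressors-thm}
If $k\geq 2r$, then $f_r(v)\leq\frac{2r}{m}\leq\frac{3rk}{n}$ for every clique
vertex $v$ of $H_{m,k}$.
\end{theorem}

\begin{proof}
Let $A(S)=\frac{2r}{m}|S\cap K|+|S\setminus K|$ and $F=\min\{1,A\}$. If $F(S)=1$,
then $DF(S)\leq 0$ because $F\leq 1$. Otherwise $S\subseteq K$ and $F(S)=A(S)$,
so $DF(S)\leq DA(S)$. Every $x\in S$ then has degree at least $m$. It infects
clique vertices with total weight at most $r$, it infects leaves with total
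weight at most $\frac{rk}{m}$, and its leaves disinfect it with total weight $k$.
Therefore
\begin{equation*}
DA(S)\leq|S|\Bigl(r\cdot\frac{2r}{m}+\frac{rk}{m}-k\cdot\frac{2r}{m}\Bigr)
=\frac{r|S|}{m}(2r-k)\leq 0.
\end{equation*}
Since $F(\emptyset)=0$ and $F(V)=1$, Lemma~\ref{drift-lem} gives
$f_r(v)\leq F(\{v\})\leq\frac{2r}{m}=\frac{2r(k+1)}{n}\leq\frac{3rk}{n}$.\qed
\end{proof}

Take $k=\phi(n)=\omega(1)$ and $m=\frac{n}{\phi(n)+1}$, treating both as integers
as in~\cite{MS}. We obtain a class of
$(\frac{n}{\phi(n)+1},\frac{n}{\phi(n)})$-selective suppressors, and these are
the parameters of~\cite[Theorem~5]{MS}.

\begin{remark}
The change of graphs is necessary. The graphs defined in~\cite{MS} have a clique
of size $\frac{n}{\phi+1}$, where $\phi=\phi(n)$, so their degrees are $\phi$ and
$\frac{n}{\phi+1}-1+\phi^2$. For $\phi=\omega(1)$ with $\phi=o(\sqrt{n})$,
Theorem~\ref{thermal-thm} gives $f_r(v)=\omega(\phi/n)$ at all their vertices.
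The computation in~\cite{MS} instead takes the clique to have $n$ vertices.
\end{remark}

\section{Amplifier bounds}\label{amplifiers-sec}

In Section~\ref{urchin-subsec} we apply the potential~(\ref{Phi-eq}), with a
larger $\lambda$, to the urchin graphs. In Section~\ref{universal-subsec} we
bound $f_r(G)$ from above by a separate counting argument.

\subsection{Strong selective amplifiers}\label{urchin-subsec}

The \emph{urchin graph} $G_n$ of~\cite{MS} is $H_{n,1}$. It has $n$ clique
vertices of degree $n$ and $n$ leaves, called \emph{noses}.

\begin{theorem}\label{urchin-thm}
For every $r>2$ there is a constant $c(r)$ such that
$f_r(v)\geq 1-\frac{c(r)}{n}$ for every $n$ and every nose $v$ of $G_n$. Hence
the urchin graphs are strong selective amplifiers.
\end{theorem}

\begin{proof}
Since $r>2$, we can fix $\theta\in(0,1)$, depending only on $r$, so small that
$\gamma=\frac{r}{1+\theta}-1$ satisfies $\gamma(1-\theta)\geq 1$. Define $\Phi$
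by~(\ref{Phi-eq}) with $\lambda=\theta n$, and let $S$ be a state with $i$
infected clique vertices.

The factor $\Phi(S)-r\Phi(S+y)$ in~(\ref{Phi-drift-eq}) equals $-\gamma\Phi(S)$
if $y$ is a clique vertex, and it is at most $\Phi(S)$ if $y$ is a nose. Exactly
$i(n-i)$ pairs of $\partial S$ lie inside the clique, and at most $i$ pairs lead
from the clique to a nose. The remaining pairs contribute negative terms, so
\begin{equation*}
D\Phi(S)\leq\theta n\,\Phi(S)\Bigl(\frac{i}{n}-\gamma\,\frac{i(n-i)}{n^2}\Bigr)
=\theta i\,\Phi(S)\Bigl(1-\gamma\Bigl(1-\frac{i}{n}\Bigr)\Bigr).
\end{equation*}
If $i\leq\theta n$, this is at most $0$. If $i>\theta n$, then
$\Phi(S)\leq(1+\theta)^{-\theta n}$. In both cases $D\Phi(S)\leq\eta$, where
$\eta=n(1+\theta)^{-\theta n}$.

We cancel this small error with the potential of~\cite{DGMRSS}. Let
$\Lambda(S)=\sum_{u\notin S}\frac{1}{\deg u}$. By~(\ref{drift-eq}), for every
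$S\notin\{\emptyset,V\}$,
\begin{equation*}
D\Lambda(S)=-\sum_{(x,y)\in\partial S}\frac{r-1}{\deg x\,\deg y}\leq-\frac{1}{n^2}.
\end{equation*}
Thus Lemma~\ref{drift-lem} applies to $F=\Phi+n^2\eta\Lambda$. Since
$F(\emptyset)\geq 1$, $F(V)\geq 0$, and $\Lambda(\{v\})=n$, it gives
\begin{equation*}
1-f_r(v)\leq F(\{v\})=\frac{1}{1+\theta n}+n^4(1+\theta)^{-\theta n}
\leq\frac{c(r)}{n},
\end{equation*}
where $c(r)=\frac{1}{\theta}+\sup_{j\geq 1}j^5(1+\theta)^{-\theta j}<\infty$.\qed
\end{proof}

\subsection{There are no strong universal amplifiers}\label{universal-subsec}

Write $\ell_v=1-f_r(v)$ and $\ell_{uv}=1-f_r(\{u,v\})$. For every vertex $v$ let
\begin{equation*}
Q_v=\sum_{u\in N(v)}\frac{1}{\deg u},\qquad
a_v=\frac{Q_v}{r+Q_v},\qquad
R_v=\frac{1}{\deg v}\sum_{u\in N(v)}\frac{1}{r+Q_u}.
\end{equation*}
The next lemma follows the process through the states with at most two mutants.
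Estimates of this kind go back to Mertzios et al.~\cite{MNRS}, and they also
underlie the upper bounds in~\cite{Gia,GLLMPP,MS}.

\begin{lemma}\label{local-lem}
For every vertex $v$ we have $\ell_v\geq a_v>0$ and
$\frac{1}{\ell_v}\leq 2+2r^2\frac{R_v}{Q_v}$.
\end{lemma}

\begin{proof}
Conditioning on the first transition out of $\{v\}$ gives
\begin{equation}
(r+Q_v)\,\ell_v=Q_v+\frac{r}{\deg v}\sum_{u\in N(v)}\ell_{uv},
\label{first-step-eq}
\end{equation}
so $\ell_v\geq a_v$. Let $u\in N(v)$. From $\{u,v\}$, the transitions to $\{v\}$
have total weight $q=Q_u-\frac{1}{\deg v}\geq Q_u-r$, and all others have total
weight at most $2r+Q_v$. Hence $(q+2r+Q_v)\,\ell_{uv}\geq q\,\ell_v$, and so
\begin{equation*}
\ell_v-\ell_{uv}\leq\frac{2r+Q_v}{q+2r+Q_v}\,\ell_v\leq\frac{2r+Q_v}{r+Q_u}\,\ell_v.
\end{equation*}
Using~(\ref{first-step-eq}) and then $rR_v\leq 1$, we obtain
\begin{equation*}
Q_v(1-\ell_v)=\frac{r}{\deg v}\sum_{u\in N(v)}(\ell_v-\ell_{uv})
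\leq rR_v(2r+Q_v)\,\ell_v\leq(2r^2R_v+Q_v)\,\ell_v.
\end{equation*}
Dividing by $Q_v\ell_v$ gives the second claim.\qed
\end{proof}

\begin{theorem}\label{universal-thm}
Every graph $G$ with $n$ vertices satisfies
$f_r(G)<1-\frac{1}{3r^{4/3}n^{1/3}}$ for every $r>1$.
\end{theorem}

\begin{proof}
Let $L=\sum_v\ell_v$ and $P_v=\sum_{u\in N(v)}\frac{a_u}{\deg u}$, so that
$P_v\leq Q_v$. Exchanging the order of summation shows that
$\sum_v P_v=\sum_v R_v=\sum_u a_u\leq L$. By the Cauchy--Schwarz inequality and
Lemma~\ref{local-lem},
\begin{equation*}
\Bigl(\sum_v\sqrt{P_v}\Bigr)^2\leq L\sum_v\frac{P_v}{\ell_v}
\leq L\sum_v(2P_v+2r^2R_v)\leq 4r^2L^2.
\end{equation*}
Next, $\frac{1}{Q_v}\leq\deg u$ for every $u\in N(v)$. Therefore
\begin{align*}
\sum_v\frac{R_v}{Q_v}
&\leq\sum_v\frac{1}{\deg v}\sum_{u\in N(v)}\frac{\deg u}{r+Q_u}
=\sum_u a_u\deg u\\
&=\sum_{(v,w)\in V^2}\ \sum_{u\in N(v)\cap N(w)}\frac{a_u}{\deg u}
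\leq\sum_{(v,w)\in V^2}\sqrt{P_vP_w}\leq 4r^2L^2,
\end{align*}
because the sum over $N(v)\cap N(w)$ is at most $\min\{P_v,P_w\}$. Applying
Cauchy--Schwarz and Lemma~\ref{local-lem} once more,
\begin{equation*}
\frac{n^2}{L}\leq\sum_v\frac{1}{\ell_v}\leq 2n+8r^4L^2.
\end{equation*}
In terms of $\varepsilon=\frac{L}{n}=1-f_r(G)$, this reads
$1\leq 2\varepsilon+8r^4n\varepsilon^3$. If
$\varepsilon\leq 1/(3r^{4/3}n^{1/3})$, the right-hand side is at most
$\frac23+\frac{8}{27}<1$, a contradiction.\qed
\end{proof}

By Definition~\ref{classes-def} we obtain the following corollary, which
contains~\cite[Theorem~1]{MS}.

\begin{corollary}
If $g(n)=\omega(n^{1/3})$, then there is no class of $g(n)$-universal amplifiers.
In particular, there is no class of strong universal amplifiers.
\end{corollary}

\end{document}
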